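\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of shadowing for boundary actions]{A short proof of shadowing for hyperbolic groups acting on their boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hyperbolic groups, shadowing, pseudo-orbit tracing property, Gromov boundary, Gromov product}
\subjclass[2020]{20F67, 37B65, 37B25}

\begin{document}

\begin{abstract}
We give a short proof of Doucha's theorem that the action of a hyperbolic group on its Gromov boundary has the shadowing property. It consists of two inductions with the four-point inequality, carried out inside the group, and a passage to the limit. For visual metrics the same argument gives Lipschitz shadowing.
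\end{abstract}
\maketitle

\section{Introduction}

A dynamical system has the shadowing property, or pseudo-orbit tracing property, if every trajectory computed with a small enough error at each step stays uniformly close to an exact one. The notion comes from hyperbolic dynamics; see \cite{Pil} for the classical theory. Osipov and Tikhomirov \cite{OsTi} extended it to actions of finitely generated groups. In that setting Chung and Lee \cite{ChLee} proved that an expansive action with shadowing is topologically stable, extending a theorem of Walters \cite{Walt} on homeomorphisms.

The purpose of this paper is to give an elementary proof of the following theorem of Doucha.

\begin{theorem}[\cite{Do}]\label{thm:main}
For every hyperbolic group $G$, the action $G\curvearrowright\partial G$ on the Gromov boundary has the shadowing property.
\end{theorem}

The proof in \cite{Do}, the only earlier one we know of, represents boundary points by directed systems of geodesics, obtained from an automatic structure on $G$. For each $g\in G$ it glues geodesic segments prescribed by the pseudo-orbit into a ray. The local-to-global theorem for quasi-geodesics and the Morse lemma turn each ray into a boundary point, and a divergence estimate for quasi-geodesics shows that these points form one orbit.

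We keep Doucha's idea of walking in the direction prescribed by the pseudo-orbit. However, we walk only once, and only until a given ball lies behind us (Lemma~\ref{lem:forward}). An induction on distance then shows that the direction found at the end of the walk is correct at every point left behind (Lemma~\ref{lem:backward}). So there are no rays to compare, and none of the tools just listed is needed. We use only the four-point inequality and the description of $\partial G$ by Gromov products. The loss in the argument is a fixed additive constant, which also gives a quantitative statement not contained in \cite{Do}: in a visual metric the shadowing is Lipschitz (Proposition~\ref{prop:lipschitz}).

Boundary actions are expansive \cite{CoPa}. Hence, as observed in \cite{Do}, Theorem~\ref{thm:main} and \cite{ChLee} imply that they are topologically stable. This is a theorem of Mann, Manning and Weisman \cite{MMW}, with earlier cases due to Bowden and Mann \cite{BoMa} and to Mann and Manning \cite{MaMa}. The proof in \cite{MMW} codes boundary points in the manner of Sullivan \cite{Sul}; for related stability theorems see \cite{KKL} and the recent papers \cite{Kim,NgWe}. It is pointed out in \cite{MMW} that Gromov \cite[8.5.Y]{Gro} had outlined an approach to stability through quasi-geodesic fields.

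Both of our lemmas have classical models. The estimate in Lemma~\ref{lem:forward} is the usual one showing that a broken geodesic with long sides and small Gromov products at its corners does not turn back (see \cite{Gro,GhHa}). Lemma~\ref{lem:backward} is modeled on the proof of shadowing for expanding maps, where each backward step contracts enough to absorb one new error. The use of expansion in the study of boundary actions is also the basis of \cite{Sul}.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:geometry} proves the two lemmas and a routine statement about the boundary. The theorem and its Lipschitz version are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric geometry}
Let $G$ be a finitely generated group with a left-invariant word metric $d$. We write $B_n:=\{g\in G\colon d(1,g)\leq n\}$, and $u\in[a,b]$ means that $u\in G$ and $d(a,u)+d(u,b)=d(a,b)$. For every integer $k$ between $0$ and $d(a,b)$ there is $u\in[a,b]$ with $d(a,u)=k$.

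The \emph{Gromov product} of $a,b\in G$ at $v\in G$ is
\[(a|b)_v:=\tfrac12\big(d(v,a)+d(v,b)-d(a,b)\big).\]
It is nonnegative, symmetric in $a$ and $b$, $1$-Lipschitz in each variable, and invariant under left translations. It vanishes exactly when $v\in[a,b]$. Expanding the definition gives the identities
\begin{align}
(a|b)_v&=(a|b)_u+d(u,v)-(v|a)_u-(v|b)_u,\label{eq:base}\\
(a|b)_w&=(a|b)_u+(u|b)_w\qquad\text{if }u\in[a,w].\label{eq:split}
\end{align}

\begin{definition}
The group $G$ is \emph{hyperbolic} if there is an integer $\delta\geq1$ such that the \emph{four-point inequality}
\begin{equation}\label{eq:hyp}
(a|c)_v\geq\min\{(a|b)_v,(b|c)_v\}-\delta
\end{equation}
holds for all $a,b,c,v\in G$.
\end{definition}

This is equivalent to the definition by slim triangles \cite[III.H.1.22]{BH}. About the Gromov boundary $\partial G$ we need only its standard description by sequences. See \cite[Section III.H.3]{BH}, where this description is also identified with the one by geodesic rays.

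\begin{fact}\label{fact:boundary}
Let $G$ be hyperbolic. Then $\overline G=G\cup\partial G$ is a compact metrizable space in which $G$ is open, discrete and dense. Left translations extend to homeomorphisms of $\overline G$, and this defines the action $G\curvearrowright\partial G$. If sequences $(a_n)$ and $(b_n)$ in $G$ converge to $a$ and $b$ in $\overline G$, then
\[(a_n|b_n)_1\to\infty\quad\text{if and only if}\quad a=b\in\partial G.\]
\end{fact}

\subsection{Dynamics of groups}

\begin{definition}
Let $G$ act by homeomorphisms on a compact metric space $(X,\rho)$. For a finite $F\subseteq G$ and $\gamma>0$, an \emph{$(F,\gamma)$-pseudo-orbit} is a family $(x_g)_{g\in G}$ in $X$ such that
\[\rho(fx_g,x_{fg})<\gamma\quad\text{for all }f\in F,\ g\in G.\]
It is \emph{$\varepsilon$-shadowed} by $x\in X$ if $\rho(gx,x_g)<\varepsilon$ for all $g\in G$. The action has the \emph{shadowing property} if for every $\varepsilon>0$ there are $F$ and $\gamma$ such that every $(F,\gamma)$-pseudo-orbit is $\varepsilon$-shadowed by some point.
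\end{definition}

By compactness, the property does not depend on the compatible metric $\rho$, and by the Lebesgue number lemma it is equivalent to the version with open covers used in \cite{Do}. One may also insist that $F$ be a given finite symmetric generating set $S$: by uniform continuity, every $(S,\gamma')$-pseudo-orbit is an $(F,\gamma)$-pseudo-orbit once $\gamma'$ is small enough.

\section{Boundaries and coherent fields}\label{sec:geometry}

For the rest of the paper $G$ is a hyperbolic group and $\delta\geq1$ is an integer satisfying \eqref{eq:hyp}.

\subsection{Geometry of coherent fields}
Suppose that every $v\in G$ aims at a distant target $p_v\in G$, and that nearby elements aim in nearly the same direction. We show that on any ball, however large, a single target will do.

\begin{definition}
Let $L\geq6\delta$. An \emph{$L$-coherent field} is a family $(p_v)_{v\in G}$ of elements of $G$ such that
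\[(p_u|p_v)_v\geq L\quad\text{whenever }d(u,v)\leq6\delta.\]
For such a field and $w\in G$, the set of points \emph{behind} $w$ is
\[H_w:=\{v\in G\colon (v|p_w)_w\leq2\delta\}.\]
\end{definition}

Thus $v$ is behind $w$ when $w$ lies almost on the way from $v$ to $p_w$. Throughout this subsection we fix $L\geq 6\delta$ and an $L$-coherent field.

\begin{lemma}\label{lem:forward}
For every $n\geq0$ there is $w\in G$ with $B_n\subseteq H_w$.
\end{lemma}
\begin{proof}
We have $B_0=\{1\}\subseteq H_1$. Suppose that $B_n\subseteq H_w$. Since $d(w,p_w)=(p_w|p_w)_w\geq L\geq6\delta$, there is $u\in[w,p_w]$ with $d(w,u)=6\delta$. We show that $B_{n+1}\subseteq H_u$.

Let $v\in B_{n+1}$. It is within distance $1$ of $H_w$, so \eqref{eq:split} gives
\[(u|v)_w\leq(p_w|v)_w\leq2\delta+1\leq3\delta.\]
Hence $(w|v)_u=d(w,u)-(u|v)_w\geq3\delta$. Applying \eqref{eq:hyp} twice,
\[0=(w|p_w)_u\geq\min\{(w|v)_u,\ (v|p_u)_u,\ (p_u|p_w)_u\}-2\delta.\]
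The first term of the minimum is at least $3\delta$ and the last is at least $L$. So the middle one is at most $2\delta$, that is, $v\in H_u$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $v\in H_w$, then $(p_w|p_v)_v\geq L-\delta$.
\end{lemma}
\begin{proof}
We fix $w$ and use induction on $d(v,w)$. If $d(v,w)\leq6\delta$, the claim holds by coherence. Otherwise take $u\in[v,w]$ with $d(v,u)=6\delta$. By \eqref{eq:split},
\[(v|p_w)_u+(u|p_w)_w=(v|p_w)_w\leq2\delta,\]
so both summands are at most $2\delta$. In particular $u\in H_w$, and the induction hypothesis gives $(p_w|p_u)_u\geq L-\delta>3\delta$. From
\[2\delta\geq(v|p_w)_u\geq\min\{(v|p_u)_u,\ (p_u|p_w)_u\}-\delta\]
we then get $(v|p_u)_u\leq3\delta$. Now move the base point from $u$ to $v$ by \eqref{eq:base}:
\begin{align*}
(p_w|p_u)_v&=(p_w|p_u)_u+6\delta-(v|p_w)_u-(v|p_u)_u\\
&\geq(L-\delta)+6\delta-2\delta-3\delta=L.
\end{align*}
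Also $(p_u|p_v)_v\geq L$ by coherence, so \eqref{eq:hyp} yields $(p_w|p_v)_v\geq L-\delta$.
\end{proof}

\subsection{The Gromov boundary and its topology}
Fix a compatible metric $\rho$ on $\overline G$. The next lemma is the uniform version of Fact~\ref{fact:boundary}.

\begin{lemma}\label{lem:uniform}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is $l$ such that $\rho(a,b)<\varepsilon$ for all $a,b\in G$ with $(a|b)_1\geq l$.
\item[(ii)] For every $L$ there is $\gamma>0$ such that $(a|b)_1\geq L$ whenever $a,b\in G$ are at $\rho$-distance less than $\gamma$ from a common point of $\partial G$.
\end{enumerate}
\end{lemma}
\begin{proof}
If either statement fails, take counterexamples $a_n,b_n$ for $l=n$, respectively $\gamma=1/n$, and pass to a subsequence along which $a_n\to a$ and $b_n\to b$ in $\overline G$. In (i) we get $(a_n|b_n)_1\to\infty$ although $a\neq b$. In (ii) we get $a=b\in\partial G$ although $(a_n|b_n)_1<L$. Both contradict Fact~\ref{fact:boundary}.
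\end{proof}

\section{Shadowing of the boundary action}\label{sec:proof}

The idea is to push a pseudo-orbit slightly off the boundary into $G$. After translation it becomes a coherent field, and the shadowing point is a limit of the common targets that Section~\ref{sec:geometry} provides on larger and larger balls.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon>0$. Take $l$ from Lemma~\ref{lem:uniform}(i) for $\varepsilon/2$, put $L:=\max\{l+\delta,6\delta\}$, and take $\gamma\leq\varepsilon/2$ from Lemma~\ref{lem:uniform}(ii) for this $L$. Put $F:=B_{6\delta}$, and let $(x_g)_{g\in G}$ be an $(F,\gamma)$-pseudo-orbit in $\partial G$.

Since $F$ is finite and $G$ is dense in $\overline G$, for each $g$ we can choose $a_g\in G$ so close to $x_g$ that $\rho(fa_g,x_{fg})<\gamma$ for all $f\in F$. In particular $\rho(a_g,x_g)<\gamma$. Both $fa_g$ and $a_{fg}$ are at distance less than $\gamma$ from $x_{fg}$, so
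\begin{equation}\label{eq:inner}
(fa_g|a_{fg})_1\geq L\quad\text{for all }f\in F,\ g\in G.
\end{equation}

Put $p_v:=va_{v^{-1}}$. This field is $L$-coherent: if $d(u,v)\leq6\delta$, then \eqref{eq:inner} with $f=v^{-1}u$ and $g=u^{-1}$, translated by $v$, reads $(p_u|p_v)_v\geq L$. For each $n$, Lemma~\ref{lem:forward} gives $w$ with $B_n\subseteq H_w$, and by Lemma~\ref{lem:backward} the element $z_n:=p_w$ satisfies $(z_n|p_v)_v\geq L-\delta$ for all $v\in B_n$. Translating by $g=v^{-1}$, we obtain
\begin{equation}\label{eq:trace}
(gz_n|a_g)_1\geq L-\delta\quad\text{for all }g\in B_n.
\end{equation}

The left side of \eqref{eq:trace} vanishes for $g=z_n^{-1}$, so $z_n\notin B_n$. Hence a subsequence of $(z_n)$ converges to a point $x\in\partial G$. Fix $g\in G$. By \eqref{eq:trace} and the choice of $l$, we have $\rho(gz_n,a_g)<\varepsilon/2$ for all large $n$. Therefore
\[\rho(gx,x_g)\leq\rho(gx,a_g)+\rho(a_g,x_g)<\varepsilon/2+\gamma\leq\varepsilon.\qedhere\]
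\end{proof}

We close with the quantitative version. A \emph{visual metric} $\sigma$ on $\partial G$ has the following property (see \cite[III.H.3.17--3.21]{BH}): there are $\alpha>0$ and $c\geq0$ such that
\begin{equation}\label{eq:visual}
-\tfrac1\alpha\log\sigma(x,y)-c\ \leq\ \liminf_{i,j\to\infty}\,(b_i|b'_j)_1\ \leq\ -\tfrac1\alpha\log\sigma(x,y)+c
\end{equation}
for all $x,y\in\partial G$ and all sequences $b_i\to x$ and $b'_j\to y$ in $G$. Here $\log0=-\infty$.

\begin{proposition}\label{prop:lipschitz}
Let $\sigma$ be a visual metric and $F=B_{6\delta}$. There is $C>0$ such that, for all sufficiently small $\gamma>0$, every $(F,\gamma)$-pseudo-orbit in $(\partial G,\sigma)$ is $C\gamma$-shadowed by some point.
\end{proposition}
\begin{proof}
Let $\gamma$ be so small that $L:=-\frac1\alpha\log\gamma-c\geq6\delta$, and let $(x_g)_{g\in G}$ be an $(F,\gamma)$-pseudo-orbit. For each $(f,g)\in F\times G$, \eqref{eq:visual} shows that $(fa|b)_1\geq L$ for all $a,b\in G$ close enough to $x_g$ and $x_{fg}$ respectively. Each element of $G$ occurs as $g$ or as $fg$ for only finitely many such pairs. So there are neighborhoods $U_g$ of $x_g$ in $\overline G$ with
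\[(fa|b)_1\geq L\quad\text{for all }f\in F,\ g\in G,\ a\in U_g\cap G,\ b\in U_{fg}\cap G.\]

Choose $a_g\in U_g\cap G$. Then \eqref{eq:inner} holds, and as above we get elements $z_n$ satisfying \eqref{eq:trace}, with a subsequence converging to some $x\in\partial G$. For $g\in B_n$ and $b\in U_g\cap G$ we have $(a_g|b)_1\geq L$, so $(gz_n|b)_1\geq L-2\delta$ by \eqref{eq:hyp}. Letting $z_n\to x$ along the subsequence and $b\to x_g$, we conclude from \eqref{eq:visual} that
\[\sigma(gx,x_g)\leq e^{-\alpha(L-2\delta-c)}=e^{2\alpha(\delta+c)}\gamma.\]
Thus any $C>e^{2\alpha(\delta+c)}$ works.
\end{proof}

\end{document}
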